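# A one-derivation proof that a general elliptic K3 surface is determined by its discriminant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hashimoto and Ueda proved that for general binary forms $f,g$ of degrees $8$ and $12$, the form $f^3+g^2$ is the sum of a cube and a square in essentially one way. We prove this by differentiating the identity $f^3+g^2=F^3+G^2$ once, in a suitably chosen direction, and using $11>8$. The proof uses no geometry of surfaces and no dimension theory.

## 1. Introduction

A *form* is a homogeneous polynomial in $z,w$. The zero form is allowed in every degree. Write
$$
f=\sum_{i=0}^{8}a_i z^iw^{8-i},\qquad g=\sum_{j=0}^{12}b_j z^jw^{12-j}.
$$
The following is the main theorem of [HU], with the word "general" spelled out.

**Theorem.** *There is a nonzero polynomial $P\in\mathbb C[a_0,\dots,a_8,b_0,\dots,b_{12}]$ with the following property. Let $f,g$ be complex forms of degrees $8,12$ whose coefficients satisfy $P\ne0$. If $F,G$ are any complex forms of degrees $8,12$ with*
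$$
f^3+g^2=F^3+G^2, \tag{1}
$$
*then $F=\zeta f$ with $\zeta^3=1$, and $G=\pm g$.*

Up to a constant, $f^3+g^2$ is the discriminant of the elliptic K3 surface $y^2=x^3+3fx+2g$. So a general elliptic K3 surface with a section is determined by its discriminant. Hashimoto and Ueda use this to reconstruct the surface, up to complex conjugation, from its Gromov–Hausdorff limit.

### Previous proofs

The proof in [HU] shows that the auxiliary elliptic surface $y^2=-x^3+f^3+g^2$ has Picard number $4$ for very general $f,g$. It uses the Griffiths–Dwork method, an automorphism of order $33$, a local Torelli theorem and Mordell–Weil lattices.

The simplest earlier proof I know is due to Heckman and Looijenga [HL, Proposition 2.1]. They treat degrees $4$ and $6$, and Kloosterman observed that their argument also gives the Theorem (see the remark closing §3 of the arXiv version of [HU]). They rewrite (1) as
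$$
(g-G)(g+G)=F^3-f^3 .
$$
The factorizations of a nonzero form into two forms of given degrees make up a one-dimensional family. In our degrees, the variety of solutions of (1) with $F^3\neq f^3$ therefore maps to the $18$-dimensional space of pairs $(f,F)$ with fibres of dimension at most one. So it has dimension at most $19$, and cannot dominate the $22$-dimensional space of pairs $(f,g)$.

The related problem of computing the degree of the locus of sums of two powers is studied in [V] and [P].

### What is new

The contribution of this note is the proof, which I have not found in the literature. It takes one hypothetical second decomposition and one linear factor of $G$, and shows by a single differentiation that this is a repeated factor of $g$.

The argument of [HL] is also short, and the gain over it lies in the tools rather than in the number of lines. We do not study a family of factorizations, and we need no theorem on dimensions of fibres or images. In fact no notion of dimension or transcendence degree is used. The work is done by the Leibniz rule and the fact that a form of degree $11$ cannot divide a nonzero form of degree $8$.

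Differentiating a decomposition of a general point is the idea behind Terracini's lemma [T]. It is a standard approach to uniqueness questions; see [OT] for sums of squares. As in [HL], we use the nonvanishing of $F^3-f^3$. The new step is the choice of direction in (2) below, which forces $F$ to stay constant.

### Tools

Besides basic properties of polynomials, we use two textbook facts. Let $k$ be a field of characteristic zero with algebraic closure $K$.

* **Extension of derivations** [L, Chapter VIII, §5]. Every derivation of $k$ extends to a derivation of $K$. This is implicit differentiation of algebraic functions.
* **The Nullstellensatz** [L, Chapter IX, §1]. If $c\in k[x_1,\dots,x_m]$ vanishes at every zero in $K^m$ of an ideal $J\subset k[x_1,\dots,x_m]$, then some power of $c$ lies in $J$.

The second serves only to pass from indeterminate coefficients to general complex ones.

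## 2. The proof

Regard the $a_i$ and $b_j$ as indeterminates. Put $k=\mathbb C(a,b)$, and let $K$ be an algebraic closure of $k$.

The forms $g$ and $f^3+g^2$ are squarefree in $K[z,w]$. Indeed, they can be specialized to $z^{12}+w^{12}$ and $z^{24}+w^{24}$ respectively, so their discriminants are nonzero.

**Proposition.** *If $F,G\in K[z,w]$ are forms of degrees $8,12$ satisfying (1), then $F^3=f^3$.*

*Proof.* Since $F^3+G^2$ is squarefree, $F$ and $G$ are nonzero and coprime. Interchanging $z$ and $w$ if necessary, write
$$
G=\ell H,\qquad \ell=z-rw,\quad r\in K,\quad \deg H=11 .
$$
Let derivations of $K$ act on forms coefficientwise. Choose a derivation $D$ with
$$
Df=0,\qquad Dg=wH. \tag{2}
$$
Explicitly, if $wH=\sum_j\beta_jz^jw^{12-j}$, extend each $\partial/\partial b_j$ to $K$ and take $D=\sum_j\beta_j\,\partial/\partial b_j$.

Applying $D$ to (1) gives
$$
2gwH=3F^2\,DF+2\ell H\,DG .
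$$
As $H$ is coprime to $F$, it divides $DF$. But $H$ has degree $11$ and $DF$ is a form of degree $8$. Hence $DF=0$, and cancelling $2H$ leaves
$$
wg=\ell\,DG. \tag{3}
$$

Suppose that $F^3\ne f^3$. By (3), $\ell$ divides $g$, so it divides $g^2-G^2=F^3-f^3$. Thus $r$ is a root of the nonzero polynomial $p(z)=(F^3-f^3)(z,1)$, whose coefficients are killed by $D$. Replacing $p$ by a suitable derivative with respect to $z$, we may assume that this root is simple. Then
$$
0=D(p(r))=p'(r)\,Dr,
$$
so $Dr=0$. It follows that $DG=\ell\,DH$, and (3) becomes
$$
wg=\ell^2\,DH .
$$
Since $\ell$ is coprime to $w$, we get $\ell^2\mid g$. This is impossible because $g$ is squarefree. ∎

*Proof of the Theorem.* Give $F$ and $G$ indeterminate coefficients $x=(x_1,\dots,x_{22})$. Let $I\subset\mathbb C[a,b,x]$ be the ideal generated by the coefficients of $F^3+G^2-f^3-g^2$, and let $c_0,\dots,c_{24}$ be the coefficients of $F^3-f^3$.

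By the Proposition and the Nullstellensatz, there is an $N\geq1$ such that every $c_i^N$ lies in $I\,k[x]$. Clearing denominators gives a nonzero $P\in\mathbb C[a,b]$ with
$$
P\,c_i^N\in I\qquad(0\le i\le 24).
$$
So every complex solution of (1) with $P(a,b)\ne0$ satisfies $F^3=f^3$, and hence also $G^2=g^2$. Since $\mathbb C[z,w]$ is a domain, $F=\zeta f$ with $\zeta^3=1$, and $G=\pm g$. ∎

## 3. Two remarks

**Other degrees.** Replace $8,12,24$ by $2n,3n,6n$. Then $H$ has degree $3n-1$, and the only inequality used is $3n-1>2n$. So the same proof gives the Theorem for every $n\ge2$. This includes rational elliptic surfaces ($n=2$, the case of [HL]) and K3 surfaces ($n=4$).

The range is sharp. For $n=1$, Clebsch showed that a general binary sextic is the sum of a cube and a square in $40$ essentially different ways; see [E, Theorem 3].

**The geometric statement.** Let $(f,g)$ satisfy $P\neq0$, with $f^3+g^2$ squarefree. Let $y^2=x^3+3Fx+2G$ be the Weierstrass model of another elliptic K3 surface with a section, and suppose that the two discriminant divisors on $\mathbb P^1$ are projectively equivalent.

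After a linear substitution in $(z,w)$ in the second model, $F^3+G^2$ is a nonzero constant multiple of $f^3+g^2$. Rescaling the substitution makes the constant $1$. The Theorem gives $(F,G)=(\zeta f,\varepsilon g)$ with $\zeta^3=\varepsilon^2=1$. Choose $u$ with $u^2=\varepsilon/\zeta$. Then $(F,G)=(u^4f,u^6g)$, and $(x,y)\mapsto(u^2x,u^3y)$ is an isomorphism between the two models. Thus a general elliptic K3 surface with a section is determined by the positions of its $24$ singular fibres.
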